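\documentclass[a4paper, 11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}
\newcommand{\fh}{\hat f}
\newcommand{\bh}{\hat\beta_{j,k}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of adaptation for confidence bands under self-similarity}
\author{Claude}
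\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{bull_honest_2012} showed that a confidence band can be honest over the
self-similar functions of every H\"older exponent up to a fixed maximum, and of
every H\"older norm, while shrinking at the optimal rate on each class. His
proof combines a Lepskii-type rule, estimators of the exponent and the norm, and
an extreme value theorem for wavelets.

We give a proof which needs none of these. We keep each self-similar function
whose wavelet coefficients are close to those observed, and take a band
containing them all. Honesty is then a union bound, and the width is controlled
by evaluating an affine function at two points. The band is honest in finite
samples, and the argument extends to density estimation and regression.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let \(f\) be an unknown real function on \([0,1]\), observed in one of three
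standard ways:
\begin{enumerate}
\item in white noise, through \(Y_x \coloneqq \int_0^x f(u)\,du + n^{-1/2}B_x\),
  \(x \in [0,1]\), with \(B\) a standard Brownian motion;
\item in density estimation, through independent draws \(X_1, \dots, X_n\) from
  the density \(f\); or
\item in regression, through independent \(Y_i \sim N(f(i/n), \sigma^2)\),
  \(1 \le i \le n\), with \(\sigma\) known.
\end{enumerate}
A \emph{confidence band} for \(f\) is a set
\begin{equation}
\label{eq:band}
C_n \coloneqq \{g \in C([0,1]) : \norm{g - \fh_n}_\infty \le R_n\},
\end{equation}
whose centre \(\fh_n\) and radius \(R_n \in [0,\infty]\) are functions of the
data. It is \emph{honest} over a family \(\F\), at level \(1-\gamma\), when
\(\limsup_n \sup_{f \in \F} \P_f(f \notin C_n) \le \gamma\). It is
\emph{adaptive} when, without knowledge of the H\"older exponent \(s\) of \(f\),
its radius has the order of the minimax rate,
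\[r_n(s) \coloneqq (n/\log n)^{-s/(2s+1)}.\]

Over full H\"older balls, the two requirements are incompatible
\citep{low_nonparametric_1997}. Following \citet{picard_adaptive_2000},
\citet{gine_confidence_2010} reconciled them by assuming \(f\) self-similar, in
the sense that its approximation error at each large resolution \(j\) has exact
order \(2^{-js}\); see also \citet[\S8.3]{gine_mathematical_2016}.

\citet{bull_honest_2012} went further in two directions. He asked only for a
large wavelet coefficient somewhere in each window of resolutions
\([j, \rho j]\), and showed that the constant \(\rho\) cannot be replaced by a
divergent sequence. He also obtained honesty with no upper bound on the H\"older
norm \(M\), and no positive lower bound on \(s\). The resulting theorem on
adaptive bands, his Theorem~3.3, is our subject.\footnote{Numbered references to
that paper follow the version arXiv:1110.4985.}

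The original proof selects a resolution by a Lepskii-type rule, estimates \(s\)
and \(M\), and derives a second resolution from these estimates. A six-part
lemma tracks the four statistics, and leads to a bound on the bias. The
stochastic error is handled by a separate extreme value theorem
\citep{bull_smirnov_2013}, which needs a numerically verified hypothesis on the
wavelet.

Later constructions have worked under conditions of the stronger Gin\'e--Nickl
type. \citet{chernozhukov_anti_2014} replace extreme value theory by Gaussian
approximation, anti-concentration, and a bootstrap form of Lepskii's rule, while
\citet{ray_adaptive_2017} uses a Bernstein--von Mises theorem. The argument
nearest to ours is that of \citet{armstrong_adaptation_2021}, who reasons
deterministically on a single event, and obtains coverage in finite samples. He
builds a confidence interval for \(s\), and then minimises a bound on the error
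over three resolutions. His theorem confines \(s\) and \(M\) to compact
subintervals of \((0,\infty)\), but gives the optimal dependence on the
self-similarity constant, which we do not attempt.

We will prove Bull's theorem in full, without estimating \(s\) or \(M\), and
without choosing a resolution from the data. Call a self-similar function a
\emph{candidate} if its first \(n/\log n\) or so wavelet coefficients are within
\(2\sqrt{\log n/n}\) of those observed. Our band is the smallest one, about a
thresholding estimator, which contains every candidate. By a union bound, \(f\)
is itself a candidate with high probability, so the band is honest.

To bound the width, we compare \(f\) with any other candidate. Each comes with a
geometrically decaying bound on its coefficients, and the logarithm of the ratio
of these bounds is affine in the resolution. Self-similarity of \(f\) bounds
this affine function below at one point, and self-similarity of the other
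candidate bounds it above at a much later point. It therefore grows slowly, and
a geometric series finishes the proof.

The ingredients have earlier sources. Enclosing all members of a model which lie
in a simple confidence region is a standard method under shape constraints
\citep{hengartner_finite_1995, duembgen_optimal_2003,
davies_nonparametric_2009}. Multiscale regions have also been intersected with a
smoothness constraint, either known \citep{castillo_bernstein_2014}, or
estimated under self-similarity \citep{castillo_spike_2019}. The reduction to
bounded noise, and the property of soft thresholding we use, come from
\citet{donoho_denoising_1995} and \citet{donoho_wavelet_1995}. The link between
adaptive width and distances between classes is developed by
\citet{cai_adaptation_2004}. Finally, the comparison of a first window with a
late one underlies Bull's estimator of \(s\). Our contribution is to make that
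comparison between two functions, after which the estimators are not needed.

Section~\ref{sec:classes} defines the classes, and Section~\ref{sec:results}
states the results. The main theorem is proved in
Appendices~\ref{app:comparison}--\ref{app:main}. Appendix~\ref{app:further}
treats exact bands and the other two models.

\section{Self-similar classes}
\label{sec:classes}

We use the same basis as Bull: an orthonormal wavelet basis of \(L^2([0,1])\),
built as in \citet{cohen_wavelets_1993} from a compactly supported, twice
continuously differentiable scaling function. For some \(j_0 \ge 1\), it has
\(2^{j_0}\) scaling functions \(\varphi_{j_0,k}\), and \(2^j\) wavelets
\(\psi_{j,k}\) at each resolution \(j > j_0\). We write
\(\psi_{0,k} \coloneqq \varphi_{j_0,k}\), and call \(0, j_0+1, j_0+2, \dots\)
the \emph{levels}.\footnote{Under the convention that the wavelets begin at
resolution \(j_0\), add \(j_0\) to the list of levels; the proofs are
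unchanged.}

For \(m \ge j_0\), the levels up to \(m\) hold at most \(2^{m+1}\) basis
functions. These functions are continuous, and by compact support,
\(\sum_k \abs{\psi_{j,k}} \le \tau 2^{j/2}\) on every level, for a constant
\(\tau\). The main theorem needs no other property of the basis. Setting
\[\beta_{j,k}(f) \coloneqq \int_0^1 f\psi_{j,k}, \qquad
b_j(f) \coloneqq \max_k\, \abs{\beta_{j,k}(f)},\]
we have
\begin{equation}
\label{eq:sup-norm}
\norm{f}_\infty \le \tau \sum_j 2^{j/2} b_j(f),
\end{equation}
and \(f\) is continuous whenever the sum converges.

For \(s, M > 0\), define the \emph{envelope}
\[e_{s,M}(j) \coloneqq M2^{-j(s+1/2)}.\]
The H\"older ball \(C^s(M)\) consists of those \(f\) with
\(b_j(f) \le e_{s,M}(j)\) on every level. Now fix \(\smax > 0\),
\(\varepsilon \in (0,1)\) and \(\rho \in \N\). Given \(f \in C^s(M)\), call a
level \(j\) \emph{significant} for \(f\) if
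\(b_j(f) \ge \varepsilon e_{s,M}(j)\). For \(s \in (0,\smax]\), the
\emph{self-similar class} \(C^s_0(M)\) consists of those \(f \in C^s(M)\) such
that:
\begin{itemize}
\item[(S1)] there is a significant level in \([0, \rho j_0]\); and
\item[(S2)] if \(s < \smax\), there is a significant level in \([j, \rho j]\),
  for each integer \(j > j_0\).
\end{itemize}

These are exactly the classes of \citet[\S2]{bull_honest_2012}. In our notation
his norm is \(\norm{f}_{C^s} = \sup_j 2^{j(s+1/2)} b_j(f)\), and he requires the
part of the wavelet series in each of the above windows to have norm at least
\(\varepsilon M\). We will seek honesty over the whole family
\[\F \coloneqq \bigcup_{s \in (0,\smax],\, M > 0} C^s_0(M).\]

\section{Adaptation under self-similarity}
\label{sec:results}

Our main result is the following.

\begin{theorem}
\label{thm:main}
In the white noise model, there are a band \(C_n\) of the form \eqref{eq:band},
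and a constant \(L\), both determined by \(\smax\), \(\varepsilon\), \(\rho\)
and the basis, such that:
\begin{enumerate}
\item \(\sup_{f \in \F} \P_f(f \notin C_n) \le 2/n\), for every \(n\); and
\item for each \(s \in (0,\smax]\) and \(M > 0\), and all large \(n\),
  \[\sup_{f \in C^s_0(M)}
  \P_f\left(R_n > \frac{LM^{1/(2s+1)}}{2^s-1}\, r_n(s)\right) \le \frac2n.\]
\end{enumerate}
\end{theorem}

This contains Theorem~3.3 of \citet{bull_honest_2012}, which has the same
classes and the same form of bound on the radius. There, the supremum in (i) has
upper limit at most a given \(\gamma \in (0,1)\), and that in (ii) tends to
zero. Here the level \(1-\gamma\) is reached once \(n \ge 2/\gamma\), and the
extra hypothesis on the wavelet, his Assumption~3.1, is dropped.

Bull's band has a Lepskii-type centre, and ours a thresholded one, but the
choice is inessential. Given any estimator \(\tilde f_n\), the band about it
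with radius \(R_n + \norm{\tilde f_n - \fh_n}_\infty\) contains \(C_n\). When
\(f \in C_n\), this radius is at most \(2R_n + \norm{\tilde f_n - f}_\infty\),
so any adaptive estimator can serve as the centre.

Bull's Theorem~3.2 gives a band of asymptotically exact level, for \(s\) bounded
away from zero, at the cost of a factor \(\log n\) in the radius. That statement
also follows, and without the cost.

\begin{corollary}
\label{cor:exact}
In the white noise model, for each \(\gamma \in (0,1)\), there is a band
\(C_n'\) of the form \eqref{eq:band} whose radius satisfies
Theorem~\ref{thm:main}(ii), and for which
\[\sup_{f \in \F}\, \abs{\P_f(f \notin C_n') - \gamma} = O(n^{-1/2}).\]
\end{corollary}

The corollary is of formal interest only: we obtain it by spoiling \(C_n\) on an
event of probability near \(\gamma\), in the spirit of Bull's remark that
exactness can be produced by adding noise. It does not recover the limit law he
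finds for an undersmoothed estimator.

Lastly, the same construction gives his Theorem~3.6, on the other two models. In
density estimation, suprema over \(f\) are restricted to densities.

\begin{theorem}
\label{thm:other}
Fix \(\smin \le \smax\), with \(\smin > 0\) in density estimation, and
\(\smin \ge \frac12\) in regression. In either model, there are a band \(C_n\)
of the form \eqref{eq:band}, and a constant \(L'\), such that for all
\(s \in [\smin,\smax]\) and \(M > 0\):
\begin{enumerate}
\item \(\sup_{f \in C^s_0(M)} \P_f(f \notin C_n) \le 4/n\), for every \(n\); and
\item for all large \(n\),
  \[\sup_{f \in C^s_0(M)}
  \P_f\left(R_n > L'(1+M)M^{1/(2s+1)} r_n(s)\right) \le \frac4n.\]
\end{enumerate}
\end{theorem}

The complementary lower bounds, which show that the rate and the windows cannot
be improved, are separate results
\citep[Theorems~3.4 and~3.5]{bull_honest_2012}. We neither use nor reprove them.

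\appendix

\section{Comparing self-similar functions}
\label{app:comparison}

We first show that if two self-similar functions are close up to level \(J\),
then from that level on, the envelope of one is bounded by that of the other,
with a loss of \(O(1/J)\) in the exponent. Set
\[a \coloneqq \log_2(2/\varepsilon), \qquad \kappa \coloneqq 5\rho a, \qquad
J_0 \coloneqq 2\rho(\rho j_0 + 1).\]

\begin{lemma}
\label{lem:comparison}
Let \(f \in C^s_0(M)\) and \(g \in C^t_0(M')\), with envelopes
\(e \coloneqq e_{s,M}\) and \(e' \coloneqq e_{t,M'}\). Let \(J \ge J_0\) be an
integer, and suppose \(b_j(f-g) \le \frac12\varepsilon e(j)\) on all levels
\(j \le J\). Then
\[e'(j) \le 2^{\kappa j/J} e(j) \qquad \text{for all } j \ge J.\]
\end{lemma}

\begin{proof}
The function \(h \coloneqq \log_2(e'/e)\) is affine, with slope \(s-t\). On a
level \(j \le J\), the triangle inequality shows that:
\begin{itemize}
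\item if \(j\) is significant for \(f\), then
  \(e'(j) \ge b_j(g) \ge \frac12\varepsilon e(j)\), so \(h(j) \ge -a\);
\item if \(j\) is significant for \(g\), then
  \(\varepsilon e'(j) \le b_j(g) \le 2e(j)\), so \(h(j) \le a\).
\end{itemize}

Suppose \(t \ge s\). By (S1) for \(g\), we have \(h(l) \le a\) for some
\(l \le \rho j_0 \le J\). As \(h\) is non-increasing,
\(h(j) \le a \le \kappa j/J\) for \(j \ge J\).

Suppose instead \(t < s\). Then \(t < \smax\), so (S2) applies to \(g\), on the
window beginning at \(\lfloor J/\rho \rfloor > j_0\). It gives
\(l \in [J/\rho - 1, J]\) with \(h(l) \le a\). By (S1) for \(f\), there is also
\(i \le \rho j_0\) with \(h(i) \ge -a\). Since \(J \ge J_0\), we have
\(l - i \ge J/(2\rho)\), so the slope of \(h\) is at most \(4\rho a/J\). For
\(j \ge J\), therefore,
\[h(j) \le a + 4\rho a (j-l)/J \le \kappa j/J. \qedhere\]
\end{proof}

\section{Constructing the band}
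\label{app:band}

Suppose we are given an integer \(m \ge j_0\), estimates \(\bh\) of the
coefficients on levels \(j \le m\), and a tolerance \(\delta > 0\). Define the
set of candidates, the centre and the radius by
\begin{align*}
\cG &\coloneqq \{g \in \F : \abs{\beta_{j,k}(g) - \bh} < \delta
  \text{ for all } j \le m \text{ and all } k\},\\
\fh &\coloneqq \sum_{j \le m} \sum_k
  \sgn(\bh)\,(\abs{\bh} - \delta)^+\, \psi_{j,k},\\
R &\coloneqq \sup_{g \in \cG}\, \norm{g - \fh}_\infty,
\end{align*}
with \(\sup \emptyset \coloneqq 0\). The band with centre \(\fh\) and radius
\(R\) contains \(\cG\). Its radius is measurable: for each \(g \in \F\), the
quantity \(\norm{g-\fh}_\infty 1(g \in \cG)\) is lower semicontinuous in
\((\hat\beta, \delta)\), and hence so is the supremum \(R\).

On levels \(j \le m\), the coefficient \(\beta_{j,k}(\fh)\) is the point of
\([\bh - \delta, \bh + \delta]\) nearest to zero. For \(g \in \cG\), it thus
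lies between \(0\) and \(\beta_{j,k}(g)\), and within \(2\delta\) of the latter.
As \(\fh\) has no coefficients above level \(m\), every \(g \in \cG\) satisfies
\begin{equation}
\label{eq:shrink}
b_j(g - \fh) \le 2\delta \ \text{ for } j \le m, \qquad
b_j(g - \fh) \le b_j(g) \ \text{ for all } j.
\end{equation}

\section{Width and coverage}
\label{app:main}

The bound on the width involves no probability.

\begin{lemma}
\label{lem:width}
For each \(s \in (0,\smax]\) and \(M > 0\), there is \(\delta_0 > 0\) with the
following property. If \(\delta \le \delta_0\), \(2^m \ge \delta^{-2}\), and
\(\cG\) contains some \(f \in C^s_0(M)\), then
\[R \le \frac{L_0 M^{1/(2s+1)}}{2^s-1}\, \delta^{2s/(2s+1)}, \qquad
L_0 \coloneqq 2^{\smax+3}(2^{\smax} + 2^\kappa)\tau/\varepsilon.\]
\end{lemma}

\begin{proof}
Let \(J\) be the largest integer with \(\varepsilon e_{s,M}(J) \ge 4\delta\), so
that
\begin{equation}
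\label{eq:J}
2^J \le \left(\frac{\varepsilon M}{4\delta}\right)^{2/(2s+1)} < 2^{J+1}.
\end{equation}
As \(\delta \to 0\), we have \(J \to \infty\) and \(2^J = o(\delta^{-2})\). We
may thus choose \(\delta_0\) to ensure \(J_0 \le J \le m\), and
\(2^{s-\kappa/J} - 1 \ge \frac12(2^s-1)\).

Take any \(g \in \cG\). On levels \(j \le J\), we have
\(b_j(f-g) \le 2\delta \le \frac12\varepsilon e_{s,M}(j)\), so
Lemma~\ref{lem:comparison} bounds the envelope of \(g\) above \(J\). With
\eqref{eq:sup-norm} and \eqref{eq:shrink}, this gives
\begin{align*}
\tau^{-1}\norm{g - \fh}_\infty
&\le \sum_{j \le J} 2^{j/2} \cdot 2\delta + \sum_{j > J} M2^{-j(s-\kappa/J)}\\
&\le 8\delta\, 2^{J/2} + \frac{2^\kappa M2^{-Js}}{2^{s-\kappa/J}-1}
\le \frac{2(2^{\smax} + 2^\kappa)}{2^s-1}\, M2^{-Js},
\end{align*}
where we used \(4\delta\, 2^{J/2} \le M2^{-Js}\). Finally, by \eqref{eq:J},
\[M2^{-Js} \le 2^s M \left(\frac{4\delta}{\varepsilon M}\right)^{2s/(2s+1)}
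\le 2^{\smax+2}\varepsilon^{-1} M^{1/(2s+1)} \delta^{2s/(2s+1)}. \qedhere\]
\end{proof}

From now on, set \(c_n \coloneqq \sqrt{\log n/n}\), and let \(m\) be the largest
integer with \(2^m \le c_n^{-2}\). Then \(2^m \ge \delta^{-2}\) whenever
\(\delta \ge 2c_n\). We assume \(n \ge 3\) and \(m \ge j_0\), so there are at
most \(2n\) coefficients on levels up to \(m\). For the finitely many other
\(n\), we take an infinite radius.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(C_n\) be the band of Appendix~\ref{app:band}, with
\(\bh \coloneqq \int \psi_{j,k}\,dY\) and \(\delta \coloneqq 2c_n\). Each error
\(\bh - \beta_{j,k}(f)\) is \(N(0, 1/n)\), so for every \(f \in \F\),
\[\P_f(f \notin \cG) \le 2n \exp(-n\delta^2/2) = 2/n.\]
As \(\cG \subseteq C_n\), this proves (i). As
\(\delta^{2s/(2s+1)} \le 2r_n(s)\), Lemma~\ref{lem:width} then proves (ii), with
\(L \coloneqq 2L_0\), for all \(n\) such that \(2c_n \le \delta_0\).
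\end{proof}

We remark that, for computation, the supremum over functions can be replaced by
one over two real parameters. Write \(\hat b_j \coloneqq \max_k \abs{\bh}\). A
class \(C^t_0(M')\), with envelope \(e'\), meets \(\cG\) if and only if
\(\hat b_j < e'(j) + \delta\) on all levels \(j \le m\), and each window required
by (S1) or (S2) which lies within \([0,m]\) has a level with
\(\hat b_j > \varepsilon e'(j) - \delta\). Necessity is the triangle inequality.
For sufficiency, on levels \(j \le m\) take coefficients with the sign of
\(\bh\) (either sign if it is zero) and modulus
\(\min(\abs{\bh} + \delta', e'(j))\), for \(\delta'\) just below \(\delta\); on
later levels, take \(e'(j)\). By \eqref{eq:shrink}, the supremum over such pairs
\((t, M')\) of
\[\tau\sum_{j \le m} 2^{j/2}\min(2\delta, e'(j))
+ \frac{\tau M'2^{-mt}}{2^t-1}\]
is at least \(R\). The proof of Lemma~\ref{lem:width} bounds it too, so it may
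be used as the radius.

\section{Further results}
\label{app:further}

We begin with the exact band, which needs only an event whose probability is
almost free of \(f\).

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The statistic \(nY_1\) is normal with variance \(n\); let \(p\) be its density.
Its fractional part \(V\) has density \(\sum_{z \in \Z} p(v+z)\) on \([0,1)\).
This Riemann sum differs from \(\int p = 1\) by at most the total variation of
\(p\), which is \(2/\sqrt{2\pi n}\). Hence
\(\abs{\P_f(V < \gamma) - \gamma} \le n^{-1/2}\), for every \(f\).

Let \(C_n'\) have centre \(\fh\), and radius \(R_n\) if \(V \ge \gamma\), or zero
otherwise. By (S1), any \(f \in \F\) has a non-zero coefficient, while the law
of the corresponding coefficient of \(\fh\) has no atom away from zero. Thus
\(\fh \ne f\) almost surely, and
\[\P_f(V < \gamma) \le \P_f(f \notin C_n') \le \P_f(V < \gamma) + 2/n.
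\qedhere\]
\end{proof}

In the other two models, the errors in the coefficients grow with \(M\). As in
\citet{bull_honest_2012}, we allow for this with a crude bound on \(M\), read
from the first window. We will use Bernstein's inequality in the following form:
if \(Z_1, \dots, Z_n\) are i.i.d., with \(\abs{Z_i} \le b\) and variance at most
\(v\), then for \(x > 0\) their mean \(\bar Z\) satisfies
\[\P(\abs{\bar Z - \E \bar Z} \ge x)
\le 2\exp\left(-\frac{nx^2}{2v + 2bx}\right).\]

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Let \(f \in C^s_0(M)\), with \(s \ge \smin\). Constants implied by \(\lesssim\)
will depend only on the basis, \(\smin\) and \(\sigma\); for example,
\(\norm{f}_\infty \lesssim M\) by \eqref{eq:sup-norm}. We first find estimates
\(\bh\), and a constant \(A \ge 1\) of the same kind, such that on levels
\(j \le m\),
\begin{equation}
\label{eq:tail}
\P_f\left(\abs{\bh - \beta_{j,k}(f)} \ge A(1+M)c_n\right) \le 2n^{-2}.
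\end{equation}

In density estimation, take \(\bh \coloneqq n^{-1}\sum_i \psi_{j,k}(X_i)\). Apply
Bernstein's inequality with \(v = \norm{f}_\infty\), \(b = \tau/c_n\) and
\(x = A(1+M)c_n\). Then \(nx^2 = A^2(1+M)^2\log n\), while
\(2v + 2bx \lesssim A(1+M)\), so \eqref{eq:tail} holds for large \(A\).

In regression, take \(\bh \coloneqq n^{-1}\sum_i \psi_{j,k}(i/n)Y_i\). Here we
also use that \(\psi_{j,k}\) is supported on an interval of length
\(\lesssim 2^{-j}\), and that \(\sum_k \abs{\psi_{j,k}'} \lesssim 2^{3j/2}\).
Since \(s \ge \frac12\),
\[\abs{f(x) - f(y)} \lesssim \sum_l M2^{-l/2}\min(1, 2^l\abs{x-y})
\lesssim M\abs{x-y}^{1/2}.\]
As \(2^j \le n\), the support of \(\psi_{j,k}\) meets \(\lesssim n2^{-j}\) of the
cells \([(i-1)/n, i/n]\), and on each of them \(f\psi_{j,k}\) has oscillation
\[\lesssim M(2^{j/2}n^{-1/2} + 2^{3j/2}n^{-1}) \lesssim M2^j n^{-1/2}.\]
The normal variable \(\bh\) therefore has bias \(\lesssim Mn^{-1/2}\), and
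variance \(\lesssim n^{-2} \cdot n2^{-j} \cdot 2^j = n^{-1}\). Again
\eqref{eq:tail} holds for large \(A\).

In either model, let \(E_n\) be the event that all errors on levels up to \(m\)
are smaller than \(A(1+M)c_n\) in modulus, so \(\P_f(E_n^c) \le 4/n\). Put
\[H \coloneqq \varepsilon^{-1}2^{\rho j_0(\smax+1/2)}, \qquad
T \coloneqq \max_{j \le \rho j_0,\, k} \abs{\bh}, \qquad
\delta \coloneqq 2A(1 + HT)c_n.\]
If \(m \ge \rho j_0\) and \(HAc_n \le \frac12\), let \(C_n\) be the band of
Appendix~\ref{app:band}, with this tolerance. These conditions do not involve
\(f\), and fail for only finitely many \(n\); there we take an infinite radius.

By (S1), the quantity \(T_f \coloneqq \max_{j \le \rho j_0} b_j(f)\) lies in
\([M/H, M]\). On \(E_n\) we have \(H\abs{T - T_f} \le \frac12(1+M)\), and so
\[A(1+M)c_n \le \delta \le 4AH(1+M)c_n.\]
The lower bound shows that \(f \in \cG\) on \(E_n\), proving (i). Since also
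\(\delta \ge 2c_n\), the upper bound and Lemma~\ref{lem:width} prove (ii), with
\(L' \coloneqq 4AHL_0/(2^{\smin}-1)\).
\end{proof}

\end{document}
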